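\documentclass[leqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Yo}{Y^{\circ}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}

\begin{document}

\title[Intersections of symplectic leaves]{Serre's intersection inequality for the leaves of symplectic reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a symplectic module for an arbitrary complex reductive group $G$, with moment map $\mu$. We prove that the symplectic leaves of $\mu^{-1}(0)/\!/G$ obey the dimension inequality that governs subvarieties of a smooth variety: in the normalization $Y$ of any component or leaf closure, every component of the intersection of two leaf closures $Z_1,Z_2$ has dimension at least $\dim Z_1+\dim Z_2-\dim Y$. The inequality fails for general subvarieties of $Y$. The proof regularizes the leaves by the heat flow of the singular hyperk\"ahler metric, which preserves both closedness and quaternionic positivity.
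\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the main results}

We begin with the objects to be studied. All varieties are complex, and $\dim$ is the complex dimension. Let $G$ be a reductive group, possibly disconnected, let $W$ be a symplectic $G$-module, and let $\mu$ be its quadratic moment map. We give the \textit{symplectic reduction}
$$X:=\mu^{-1}(0)/\!/G$$
its reduced structure. Its points correspond to the closed orbits in $\mu^{-1}(0)$. Sorting them by the conjugacy class of the stabilizer, and then taking connected components, one decomposes $X$ into finitely many smooth symplectic varieties, its \textit{leaves}.

Much of the geometry of $X$ is read from the way the leaves are attached to each other. In the three classical families studied by Terpereau \cite{Ter}, the leaves are orbits of square-zero matrices, and those of an irreducible component form a chain. The closure order is also known for nilpotent orbits of classical Lie algebras (see \cite{KP1,KP2}), and the leaves of quiver varieties are described in \cite{CB1}. For a general pair $(G,W)$ this ordered set is the Hasse diagram of the Higgs branch \cite{Hasse}, and it is computed one example at a time. Our purpose is to establish a law that it obeys for every $G$ and $W$.

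In a smooth variety, the codimension of a component of an intersection is at most the sum of the codimensions; for regular local rings this is Serre's inequality \cite[Chapter V]{Se}. It breaks down in symplectic reductions. Consider the $8$-dimensional variety $\overline{\OO_{[2,2]}}\subset \mathfrak{sl}_4$, which is a reduction by $GL_2$ \cite[\S 3.1]{Ter}. Clifford multiplication on spinors embeds the $4$-dimensional cone of isotropic vectors of $\CC^5$ into it, and every nonzero isotropic vector acts with rank $2$. This cone therefore meets the $6$-dimensional leaf closure $\overline{\OO_{[2,1,1]}}$ only at $0$, although $4+6>8$. We show that this never happens between two leaf closures.

We assume neither that $\mu$ is flat, nor that $X$ is irreducible or normal. We call \textit{leaf cover} a normal irreducible variety $Y$ with a finite morphism $f:Y\to X$ whose image is the closure of a leaf $L$, and which is \'etale over $L$. For instance, the normalization of an irreducible component of $X$ is a leaf cover. The \textit{leaves of $Y$} are the connected components of the preimages of the leaves of $X$.

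\begin{thmA}
Let $G$ be a reductive group, let $W$ be a symplectic $G$-module, and let $Y$ be a leaf cover of $\mu^{-1}(0)/\!/G$. If $Z_1,Z_2\subset Y$ are closures of leaves, then every irreducible component $T$ of $Z_1\cap Z_2$ satisfies
$$\dim T\ \geq\ \dim Z_1+\dim Z_2-\dim Y.$$
\end{thmA}

The bound is attained in products, and also in $\overline{\OO_{[4,2]}}\subset\mathfrak{sl}_6$: this variety has dimension $26$, and the closures of the orbits $[4,1,1]$ and $[3,3]$, of dimension $24$, meet along that of $[3,2,1]$, of dimension $22$.

Theorem A is an existence statement for closed orbits. Suppose that $X$ is normal, and that two leaves with stabilizers $H_1$ and $H_2$ have dimensions adding up to more than $\dim X$. Then some nonzero closed orbit in $\mu^{-1}(0)$ has a stabilizer containing conjugates of both $H_1$ and $H_2$. Affine quiver varieties are normal \cite{CB2}, so any two representation types have a common degeneration whose codimension is at most the sum of theirs. Finally, the statement is local in the analytic topology, and so it passes to every stratified space locally isomorphic to a leaf cover.

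Theorem A follows from a result at the vertex, which allows more general subvarieties. A leaf cover $Y$ is a cone, with vertex $o$, and its leaves are hyperk\"ahler manifolds (Section \ref{ss:leaves}). A \textit{hyperk\"ahler subcone} is a closed irreducible conical subvariety $Z\subset Y$ having a dense Zariski open subset $Z^\circ$ which is a hyperk\"ahler submanifold of a leaf. Leaf closures are examples.

\begin{thmB}
Let $Z_1,Z_2$ be hyperk\"ahler subcones of a leaf cover $Y$. If $\dim Z_1+\dim Z_2>\dim Y$, then $Z_1\cap Z_2\neq\{o\}$.
\end{thmB}

Here are two consequences. The second concerns the existence of symplectic desingularizations: it links disconnected groups to the finite linear groups of Verbitsky's theorem \cite{Ve1}. An automorphism of $Y$ over $X$ is called a \textit{symplectic reflection} if its fixed locus has a component of codimension $2$.

\begin{corC}
Let $Y$ be a leaf cover of $X$.
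\begin{enumerate}
\item A leaf closure $Z\subset Y$ of codimension $c$ is unibranch everywhere as soon as it is unibranch outside a closed subset of codimension $>c$ in $Z$.
\item If the singular locus of $Y$ has codimension $>2k$, then any $k$ symplectic reflections of $Y$ fix a common smooth point, and they act on its tangent space as linear symplectic reflections.
\item Suppose that $Y=\mu^{-1}(0)/\!/G^0$ is normal, with singular locus of codimension $>2k$, and that $X$ has a symplectic desingularization. Then any $k$ symplectic reflections of $Y$ induced by $G$ lie in a finite group $\Gamma\subset Sp(T_yY)$, with $y$ a smooth point, such that the germ of $T_yY/\Gamma$ at $0$ has a symplectic desingularization.
\end{enumerate}
\end{corC}

The closest earlier results that we know are the quaternionic versions of Frankel's theorem \cite{Fr}, due to Marchiafava \cite{Mar} and Fang \cite{Fa}. They state that two compact quaternionic submanifolds of a positive quaternion-K\"ahler manifold meet when their dimensions add up to at least the ambient one. In terms of cones, this is the analogue of Theorem B when everything is smooth away from the vertex. Frankel's method uses the second variation of a shortest geodesic between the two submanifolds. In our situation $Z_1$ and $Z_2$ are singular and usually lie in the singular locus of $Y$, so we proceed differently.

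We view $Z_i$ as a current which is positive in the quaternionic sense of Alesker and Verbitsky \cite{AV,Ve2}, and we spread it over the open leaf by the heat flow. On a Ricci-flat K\"ahler manifold, the Hodge Laplacian on $(q,0)$-forms is the connection Laplacian. Its heat flow therefore commutes with $\partial$ and is also an average of parallel transports, so it preserves closedness and positivity together. This survives the singularities because they have real codimension at least four. If $Z_1\cap Z_2=\{o\}$, a suitable product of the two regularized currents is closed, has positive mass and decays rapidly. This contradicts the exactness of the symplectic form.

Every symplectic variety has finitely many leaves \cite{Ka}, and its singularities are hyperk\"ahler cones by Namikawa--Odaka \cite{NO} and Odaka \cite{Od}. We expect Theorem A to hold in that generality, but we do not prove this: our estimates use the semialgebraic description of the metric of a quotient. The results of \cite{Ka,NO,Od} are not used below.

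Section \ref{s:gen} collects the facts we need on leaves, volumes and positivity. The heat flow is studied in Section \ref{s:heat} and applied to subcones in Section \ref{s:reg}. The main results are proved in Section \ref{s:proofs}. In estimates, $C$ and $c$ denote positive constants which may change from line to line.

\section{Generalities on symplectic reductions and positive multivectors}\label{s:gen}

\subsection{The leaves and their local structure}\label{ss:leaves}

Let $K\subset G$ be a maximal compact subgroup, with Lie algebra $\mathfrak k$. We choose a $K$-invariant Euclidean hyperk\"ahler structure $(g,I_1,I_2,I_3)$ on $W$, with K\"ahler forms $\omega_a=g(I_a\cdot,\cdot)$, such that $I_1$ is the given complex structure and $\omega=\omega_2+i\omega_3$ is the given symplectic form. Let $M\subset W$ be the zero set of the hyperk\"ahler moment map of $K$. It is a real algebraic cone, and the quotient morphism restricts to a map $\pi:M\to X$.

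\begin{theorem}[Kempf--Ness; Dancer--Swann \cite{DS}; Mayrand \cite{May}]\label{t:strata}
\leavevmode
\begin{enumerate}
\item The map $\pi$ induces a homeomorphism $M/K\to X$.
\item For each leaf $L$, the set $\pi^{-1}(L)$ is a submanifold of $W$. The complex manifold $L$ has a hyperk\"ahler structure for which $\pi^{-1}(L)\to L$ is a Riemannian submersion, and whose K\"ahler forms pull back to the restrictions of the $\omega_a$.
\item Each $x\in X$ has a neighborhood biholomorphic to a neighborhood of the origin in $\CC^{2l}\times X'$, compatibly with the leaves. Here $X'$ is a symplectic reduction in which the origin is a leaf.
\end{enumerate}
\end{theorem}

We keep the notation $g,I_a,\omega_a,\omega$ on the leaves. The norm of $W$ descends to a continuous proper semialgebraic function $r$ on $X$. Away from the origin, each leaf is a Riemannian cone with radius $r$. We also write $r$ for its pull-back to a leaf cover.

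\begin{lemma}\label{l:local}
Let $f:Y\to X$ be a leaf cover.
\begin{enumerate}
\item The dilations of $X$ lift to an action on $Y$ of a finite cover of $\CC^*$, which contracts $Y$ to a point $o$.
\item Each germ $(Y,y)$ is isomorphic, compatibly with the leaves, to the germ of $\CC^{2l}\times Y'$ at $(0,o)$, where $Y'$ is a leaf cover in which $\{o\}$ is a leaf.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f(Y)=\overline L$. As $f^{-1}(L)\to L$ is finite \'etale, the action of a finite cover of $\CC^*$ lifts to it, and extends to $Y$ by normality. The graded domain $\CC[Y]$ is finite over $\CC[\overline L]$. Hence it has no negative part and its part of degree zero is $\CC$. This proves (1).

For (2), apply Theorem \ref{t:strata}(3) at $f(y)$, with a small neighborhood $U\times\{r<\delta\}$, where $U$ is a ball. Let $Y_y$ be the component of its preimage containing $y$. By normality, the part of $Y_y$ above $L$ is connected. It is thus a finite covering of $U\times(L'\cap\{r<\delta\})$ for one leaf $L'$ of $X'$. Since $L'$ is a cone, this covering comes from a finite \'etale cover of $L'$. Let $Y'$ be the normalization of $\overline{L'}$ in that cover. A normal finite cover is determined by its restriction to a dense Zariski open subset, so $Y_y\cong U\times(Y'\cap\{r<\delta\})$.
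\end{proof}

It follows that the leaves of $Y$ are smooth and \'etale over those of $X$, and so are hyperk\"ahler. It also follows that the closure of a leaf is a union of leaves.

Until the end of Section \ref{ss:proofB}, we fix a leaf cover $Y$ of dimension $2n>0$. We denote by $\Yo$ its open leaf with the vertex removed, and we put $\Sigma:=Y\setminus\Yo$. Then $\Yo$ is a connected hyperk\"ahler cone of real dimension $4n$, with distance $d$ and volume form $dV$. Since leaves have even dimension, $\dim_\RR\Sigma\leq 4n-4$. Contracting $\omega$ with the Euler field gives a holomorphic $1$-form $\theta$ on $\Yo$ with
\begin{equation}\label{e:theta}
\omega=\partial\theta,\qquad |\theta|\leq Cr.
\end{equation}

\subsection{Volumes of semialgebraic sets}

For a nonempty semialgebraic set $A\subset Y$, let $d_A(y)$ be the Euclidean distance from the $K$-orbit $\pi^{-1}(f(y))$ to the set $\pi^{-1}(f(A))$. The function $d_A$ is continuous and semialgebraic on $Y$, and $1$-Lipschitz on $\Yo$. The zero set of $d_\Sigma$ is $\Sigma$, and $d_{\{o\}}=r$. We fix a semialgebraic, possibly discontinuous, map $s:Y\to M$ with $\pi\circ s=f$.

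\begin{lemma}\label{l:tame}
Let $A\subset Y$ be semialgebraic of real dimension $a$, and let $(B_\lambda)$ be a semialgebraic family of subsets of $\Yo$ of real dimension at most $b$. For each $R>0$ there is a constant $C$ such that, for all $\lambda$ and all $0<\delta\leq1$,
$$\vol_b\big(B_\lambda\cap\{r\leq R,\ d_A\leq\delta\}\big)\leq C\delta^{\,b-a}.$$
\end{lemma}

\begin{proof}
We use two standard facts \cite{YC}. A bounded semialgebraic set of dimension at most $a$ is covered by $C\delta^{-a}$ balls of radius $\delta$. In a semialgebraic family of sets of dimension at most $b$, each member meets any ball of radius $\delta$ in a set of $b$-volume at most $C\delta^b$.

Cover $s(A\cap\{r\leq R+2\})$ by $C\delta^{-a}$ balls $B(w_j,\delta)$. If $r(y)\leq R$ and $d_A(y)\leq\delta$, then the orbit $\pi^{-1}(f(y))$ meets some $B(w_j,3\delta)$. For each point of $f(B_\lambda)$ whose orbit meets a ball $B(w,3\delta)$, choose one point of that orbit in the ball. This can be done semialgebraically in all the parameters, so the chosen points form a set of $b$-volume at most $C\delta^b$. Now $\pi$ does not increase volumes, and $f$ is a local isometry of finite degree on $\Yo$. Summing over $j$ gives the result.
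\end{proof}

In particular $\vol(\Yo\cap\{r\leq R\})=CR^{4n}$ is finite. We will use the cut-off functions
$$\chi_j:=\min\Big(1,\max\Big(0,\,2+\frac{\log d_\Sigma}{j}\Big)\Big),\qquad \eta_R:=\min\Big(1,\max\Big(0,\,2-\frac rR\Big)\Big).$$
Their product is Lipschitz with compact support in $\Yo$. The gradient of $\chi_j$ is supported in $\{e^{-2j}\leq d_\Sigma\leq e^{-j}\}$, where it is at most $1/(j\,d_\Sigma)$. Lemma \ref{l:tame} bounds the volume of $\{r\leq 2R,\ d_\Sigma\leq\delta\}$ by $C_R\delta^4$, whence
\begin{equation}\label{e:cutoff}
|\nabla\chi_j|\leq e^{2j},\qquad \int_{r\leq 2R}|\nabla\chi_j|^4\,dV\leq C_R\,j^{-3}.
\end{equation}

\subsection{Positive multivectors}\label{ss:pos}

Let $E$ be the holomorphic tangent space at a point of $\Yo$, identified with the real tangent space equipped with $I_1$. Then $J:=I_2$ is antilinear and $\omega(v,Jv)=|v|^2$. The \textit{trace} of $S\in\Lambda^{2k}E$ is $\tr S:=\langle S,\omega^k/k!\rangle$. To a complex subspace $P\subset E$ of dimension $2k$ we attach
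$$\xi_P:=\overline{\tr u}\cdot u,$$
where $u$ is any unit vector of $\Lambda^{2k}P$. It depends continuously on $P$. There is a constant $c_k\neq0$ such that
\begin{equation}\label{e:xi}
(\varphi\wedge\overline\omega^k)|_P=c_k\,\langle\xi_P,\varphi\rangle\,\vol_P\qquad\text{for every $(2k,0)$-form }\varphi.
\end{equation}
If $P$ is $J$-stable, it has unitary bases of the form $e_1,Je_1,\dots,e_k,Je_k$. Then $\xi_P=e_1\wedge Je_1\wedge\dots\wedge e_k\wedge Je_k$ and $\tr\xi_P=1$.

We say that $S$ is \textit{positive} if it is a nonnegative combination of vectors $\xi_P$ with $P$ stable under $J$; this is the strong positivity of \cite{AV}. Positive multivectors form a closed convex cone, which is preserved by parallel transport.

We now define the products which will play the role of an intersection of currents. In $\Lambda(E\oplus E)=\Lambda E\otimes\Lambda E$, let $S'$ and $S''$ be the two copies of $S\in\Lambda E$. Let $\Phi$ be the derivation with $\Phi(v')=v''$ and $\Phi(v'')=0$ for $v\in E$. If $S\in\Lambda^{2k_1}E$ and $T\in\Lambda^{2k_2}E$, then
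$$\Phi^p(S'T'')\in\Lambda^{2k_1-p}E\otimes\Lambda^{2k_2+p}E.$$
We set
$$b_l(S,T):=\frac1{(2l)!}\,(\tr\otimes\tr)\,\Phi^{2l}(S'T'').$$
Thus $b_0(S,T)=\tr S\cdot\tr T$, and $b_l=0$ unless $l\leq k_1$ and $k_2+l\leq n$.

\begin{lemma}\label{l:linear}
If $S$ and $T$ are positive, then for every $l\geq0$
$$b_l(S,T)\geq0\qquad\text{and}\qquad|\Phi^{2l+1}(S'T'')|^2\leq C\,b_0(S,T)\,b_{l+1}(S,T),$$
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
By bilinearity and the Cauchy--Schwarz inequality, we may take $S=\xi_P$ and $T=\xi_Q$ with $P,Q$ stable under $J$. The orthogonal projection $P\to Q^\perp$ is quaternionic linear. Its singular value decomposition gives a unitary basis $(e_a,Je_a)$ of $P$ such that $e_a$ projects to $\sigma_au_a$, where $0\leq\sigma_a\leq1$ and the vectors $u_a,Ju_a$ with $\sigma_a\neq0$ are orthonormal. The automorphism $\exp(t\Phi)$ sends $v'$ to $v'+tv''$, and $w''\xi_Q''=0$ for $w\in Q$. Hence
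$$\exp(t\Phi)(\xi_P'\xi_Q'')=\prod_{a=1}^{k_1}\big(e_a'+t\sigma_au_a''\big)\big((Je_a)'+t\sigma_a(Ju_a)''\big)\cdot\xi_Q''.$$
A monomial containing exactly one of $e_a'$ and $(Je_a)'$, for some $a$, has trace zero. So $b_l(\xi_P,\xi_Q)$ is the $l$-th elementary symmetric function of the $\sigma_a^2$, which is nonnegative. Each monomial in the coefficient of $t^{2l+1}$ involves $\sigma_a$ for at least $l+1$ distinct indices $a$. Its squared norm is therefore at most $b_{l+1}(\xi_P,\xi_Q)$.
\end{proof}

From now on $E$ denotes the holomorphic tangent bundle of $\Yo$. Let $(e_a)$ be a local frame of $(1,0)$-vectors, and let $\iota_a$ be the contraction with the $a$-th dual covector. The \textit{divergence} of a multivector field is $\dv S:=\sum_a\iota_a\nabla_{e_a}S$. For compactly supported forms $\alpha$ of type $(q,0)$,
\begin{equation}\label{e:div}
\int\langle S,\partial\alpha\rangle\,dV=-\int\langle\dv S,\alpha\rangle\,dV.
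\end{equation}

\section{The heat flow on the open leaf}\label{s:heat}

Let $\Box=\nabla^*\nabla$ act on sections of $\Lambda^qE$ or $\Lambda^qE^*$ over the incomplete manifold $\Yo$; on functions, $\Box=-\Delta$. Let $P_t=e^{-t\Box}$ be the semigroup of its Friedrichs extension. We write $\PP_t(x,y)$ for the kernel of $P_t$, and $H_t(x,y)$ for the scalar heat kernel.

The Feynman--Kac formula, valid on any Riemannian manifold \cite{Gu}, expresses $P_t\alpha(x)$ as the expectation of the values of $\alpha$ transported back to $x$ along Brownian paths alive at time $t$. It has three consequences:
\begin{itemize}
\item $|\PP_t(x,y)|\leq H_t(x,y)$;
\item $\PP_t(x,y)$ sends positive multivectors to positive multivectors;
\item $\tr(\PP_t(x,y)S)=H_t(x,y)\tr S$.
\end{itemize}

\subsection{Commutation with \texorpdfstring{$\partial$}{d}}

For the complement of a submanifold, codimension four is the classical threshold for essential self-adjointness (see \cite{Mas}). We check that the estimate (\ref{e:cutoff}) suffices in our singular setting.

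\begin{proposition}\label{p:esa}
The operator $\Box$ is essentially self-adjoint on smooth sections with compact support in $\Yo$.
\end{proposition}

\begin{proof}
As $\Box\geq0$, we must show that an $L^2$ section $\alpha$ with $\Box\alpha=-\alpha$ vanishes. The function $v=|\alpha|$ is locally Lipschitz, and $\Delta v\geq v$ weakly by Kato's inequality. Put $\phi(v)=1-\log(e+v)^{-1/4}$. This function is increasing, $\phi(0)=0$, and
$$\phi(v)^2/\phi'(v)\leq C\min\big(v^2,\ v\log^{5/4}(e+v)\big).$$
Test the inequality against $\chi^2\phi(v)$, where $\chi=\chi_j\eta_R$. We obtain
$$\int\chi^2v\,\phi(v)\leq\int\Big(2\chi\,\phi(v)|\nabla\chi||\nabla v|-\chi^2\phi'(v)|\nabla v|^2\Big)\leq\int\frac{\phi(v)^2}{\phi'(v)}\,|\nabla\chi|^2.$$
The right-hand side is at most
$$\frac C{R^2}\,\|v\|_2^2+C\int_{r\leq2R}v\log^{5/4}(e+v)\,|\nabla\chi_j|^2.$$
We split the last integral in two. By (\ref{e:cutoff}) and the Cauchy--Schwarz inequality, the set $\{v\leq e^{8j}\}$ contributes at most $C_R\,j^{5/4}j^{-3/2}\|v\|_2$. On its complement $v\log^{5/4}(e+v)\leq Ce^{-7j}v^2$, so the complement contributes at most $Ce^{-3j}\|v\|_2^2$. Letting $j\to\infty$ and then $R\to\infty$ gives $\int v\,\phi(v)=0$. Thus $v=0$.
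\end{proof}

Consequently a solution of the heat equation which is of class $C^1$ in time with values in $L^2$ lies in the domain of $\Box$, and is given by the semigroup. The function $\gamma_t:=t^{-2n}e^{-r^2/4t}$ solves the heat equation on the cone $\Yo$, so
\begin{equation}\label{e:gauss}
P_1\gamma_1=\gamma_2.
\end{equation}

\begin{lemma}\label{l:commute}
For every smooth compactly supported $(q,0)$-form $\alpha$, we have $\partial P_t\alpha=P_t\partial\alpha$.
\end{lemma}

\begin{proof}
The metric is K\"ahler and Ricci-flat. By Bochner's formula, $\Box$ is the Hodge Laplacian on $(q,0)$-forms, and so it commutes with $\partial$ as a differential operator. The map $t\mapsto P_t\alpha$ is $C^1$ on $[0,\infty)$ with values in the domain of $\Box$, and $\partial$ is bounded from this domain to $L^2$. Thus $\partial P_t\alpha$ is a solution of the heat equation, $C^1$ with values in $L^2$, whose initial value is $\partial\alpha$.
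\end{proof}

\subsection{A bound for the heat kernel}

Put $B_R:=\Yo\cap\{r<R\}$, and let $\lambda_1$ denote the first Dirichlet eigenvalue. The idea of deriving inequalities like the next one from an auxiliary Monge--Amp\`ere equation comes from the work of Guo, Phong, Song and Sturm \cite{GPSS}.

\begin{lemma}\label{l:FK}
There is $\kappa>0$ such that $\lambda_1(\Omega)\geq c\vol(\Omega)^{-1/\kappa}$ for every open set $\Omega\Subset B_1$.
\end{lemma}

\begin{proof}
Choose a finite morphism $p:Y\to\CC^{2n}$, and a Euclidean ball $\mathbb B$ containing $p(\{r\leq1\})$. On $\Yo$, the pull-back of Lebesgue measure is $\rho\,dV$, where $\rho\geq0$ is continuous and semialgebraic. Its zero set is the ramification locus of $p$, a proper complex subvariety.

Let $A=\Sigma\cup\{\rho=0\}$. The minimum of $\rho$ on $\{r\leq1,\ d_A\geq\delta\}$ is a positive semialgebraic function of $\delta$, so it is bounded below by a power of $\delta$. Together with Lemma \ref{l:tame}, this gives $q>1$ such that $\int_{B_1}\rho^{2-2q}\,dV<\infty$.

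A proper complex subvariety has zero capacity. We may therefore assume that $\Omega$ has smooth boundary and that $\rho>0$ on $\overline\Omega$. Let $h(u)$ be the maximum of $1/\rho$ on $\overline\Omega\cap p^{-1}(u)$, with $h(u)=0$ if this set is empty. Then $h$ is bounded and upper semicontinuous, and
$$\int_{\mathbb B}h^q\leq\int_\Omega\rho^{1-q}\,dV\leq C\vol(\Omega)^{1/2}.$$
Choose a smooth positive function $\tilde h\geq h$ on $\overline{\mathbb B}$ with $\|\tilde h\|_q\leq2\|h\|_q$. By \cite{CKNS}, there is a smooth plurisubharmonic function $v$ with $\det(v_{i\bar j})=\tilde h$ and $v|_{\partial\mathbb B}=0$. By Ko\l odziej's estimate \cite{Ko},
$$m:=\sup|v|\leq C\|\tilde h\|_q^{1/2n}\leq C\vol(\Omega)^{1/4nq}.$$
On $\Omega$, the complex Hessian of $v\circ p$ has determinant $c\rho\cdot(\tilde h\circ p)\geq c$ with respect to $g$. By the inequality of arithmetic and geometric means, $\Delta(v\circ p)\geq c$ there. The function $w=m-v\circ p$ takes values in $[m,2m]$ and satisfies $-\Delta w\geq (c/2m)\,w$. Hence $\lambda_1(\Omega)\geq c/2m$.
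\end{proof}

\begin{proposition}\label{p:kernel}
For $\frac12\leq t\leq2$ and $x,y\in\Yo$,
$$H_t(x,y)\leq C\,(1+r(x))^{2\kappa}\,e^{-c\,d(x,y)^2}.$$
\end{proposition}

\begin{proof}
Let $H^R$ be the Dirichlet heat kernel of $B_R$. On any connected Riemannian manifold, complete or not, the inequality of Lemma \ref{l:FK} implies the bound $Ct^{-\kappa}$ for the heat kernel on the diagonal \cite[Chapter 14]{Gr2}. That in turn implies the bound $Ct^{-\kappa}e^{-d^2/5t}$ off the diagonal \cite[Theorem 1.1]{Gr1}. Applying this to $B_1$ and dilating, we get
$$H^R_t(x,y)\leq CR^{2\kappa}\,t^{-\kappa}e^{-d(x,y)^2/5t}\qquad(R\geq1,\ t>0).$$
Put $R_0=2(1+r(x)+d(x,y))$, so that $r(x)$ and $r(y)$ are at most $R_0/2$. For $R\geq R_0$ and $t\leq2$, the maximum principle, applied on an exhaustion of $\Yo$, gives
$$H^{2R}_t(x,y)-H^R_t(x,y)\leq\sup\{H^{2R}_\tau(z,y)\ :\ r(z)=R,\ 0<\tau\leq t\}\leq Ce^{-cR^2}.$$
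Summing over $R=2^iR_0$, we find $H_t(x,y)\leq H^{R_0}_t(x,y)+Ce^{-cR_0^2}$. The result follows.
\end{proof}

\section{Regularization of hyperk\"ahler subcones}\label{s:reg}

In this section $Z\subset Y$ is a hyperk\"ahler subcone of dimension $2k$, with $0<k<n$. It may lie entirely in $\Sigma$, where the heat flow is not defined. We first approximate it by submanifolds of $\Yo$ (Proposition \ref{p:move}), and then apply the heat flow to these (Proposition \ref{p:reg}).

\subsection{Moving a subcone into the open leaf}

A smooth $(2k-1,0)$-form $\beta$ on $\Yo$ is called \textit{admissible} if $|\beta|+|\partial\beta|\leq Ce^{-cr^2}$.

\begin{proposition}\label{p:move}
There is a sequence of relatively compact complex submanifolds $Z_\nu\subset\Yo$ of dimension $2k$ such that:
\begin{enumerate}
\item[(a)] $\vol(Z_\nu\cap\{r\leq R\})\leq CR^{4k}$ for all $\nu,R$, and $\liminf\vol(Z_\nu\cap\{r\leq1\})>0$;
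\item[(b)] every conical neighborhood of $Z\setminus\{o\}$ contains $Z_\nu$ for large $\nu$;
\item[(c)] the distance from $T_zZ_\nu$ to the set of $J$-stable subspaces tends to $0$, uniformly in $z\in Z_\nu$;
\item[(d)] $\int_{Z_\nu}\partial\beta\wedge\overline\omega^k\to0$ for every admissible $\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Step 1: a family of complete intersections.} Choose a degree in which the homogeneous functions vanishing on $Z$ have no other common zero. Let $F:Y\to\CC^{2n-2k}$ be given by general such functions. By Bertini's theorem, the restriction of $F$ to each leaf is a submersion at its zeros outside $Z$. Hence
$$Y_0:=F^{-1}(0)=Z\cup Z'$$
has pure dimension $2k$, where $Z'$ is the closure of $Y_0\cap(\Yo\setminus Z)$, possibly empty.

Fix a general $a\in\CC^{2n-2k}$, and put $Y_\eps:=F^{-1}(\eps a)$ for $\eps>0$. These varieties are dilates of one another, and $Y_\eps\cap\Yo$ is smooth and dense in $Y_\eps$. Integrals and volumes below are taken over the parts lying in $\Yo$. By Lemma \ref{l:tame} with $A=\{o\}$, and by dilation,
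\begin{equation}\label{e:growth}
\vol(Y_\eps\cap\{r\leq R\})+\vol(Z'\cap\{r\leq R\})\leq CR^{4k}.
\end{equation}
For admissible $\beta$ we have
\begin{equation}\label{e:stokes}
\int_{Y_\eps}\partial\beta\wedge\overline\omega^k=\int_{Z'}\partial\beta\wedge\overline\omega^k=0.
\end{equation}
Indeed, on a complex manifold of dimension $2k$ the integrand equals $d(\beta\wedge\overline\omega^k)$. The set $A=Y_\eps\cap\Sigma$ has real codimension at least $2$ in $Y_\eps$. By Lemma \ref{l:tame}, cutting off along $\{d_A\leq\delta\}$ creates an error $O(\delta^{-1}\cdot\delta^2)$ on bounded sets. Cutting off at infinity is harmless by (\ref{e:growth}). The same argument applies to $Z'$.

\textit{Step 2: the sheets.} Complete $F$ to a homogeneous system of parameters $(F,q)$, where $q:Y\to\CC^{2k}$. The morphism $(F,q)$ is finite and open. Let $N$ be the degree of $q:Y_\eps\to\CC^{2k}$. List the points of its fiber over $u$ by semialgebraic maps $y_1(u,\eps),\dots,y_N(u,\eps)$, with repetitions where needed, and put $\tilde y_i=s\circ y_i$. These maps are bounded on bounded sets.

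By Puiseux's theorem with parameters \cite{Pa}, such a map is analytic in $u$ and a root of $\eps$ near a general point of $\{\eps=0\}$. So there is a closed semialgebraic set $B\subset\CC^{2k}$ of real dimension $<4k$ outside which the maps $y_i(\cdot,\eps)$ and $\tilde y_i(\cdot,\eps)$ converge in $C^1_{\mathrm{loc}}$ as $\eps\to0$. Enlarging $B$, we may assume that:
\begin{itemize}
\item $0\in B$, and over the complement of $B$ the variety $Y_0$ is an unramified covering, contained in the disjoint union of $Z^\circ\setminus Z'$ and $(Z'\setminus Z)\cap\Yo$;
\item over a compact set disjoint from $B$, and for small $\eps$, the points $y_i(u,\eps)$ are distinct and lie in $\Yo$.
\end{itemize}
For the second point, the pairs $(u,\eps)$ where it fails form a semialgebraic set of real dimension at most $4k$, and the frontier of this set has smaller dimension.

Each local sheet of $Y_\eps$ thus converges to a sheet of $Z$ or of $Z'$. A sheet of $Z'$ is the limit of exactly one sheet, because $F$ is a submersion there. A sheet of $Z$ is the limit of at least one, because $(F,q)$ is open.

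\textit{Step 3: the sheets converging to $Z$.} Let $y_\eps$ be such a sheet, with lift $\tilde y_\eps$. We use $y_0$ to identify its domain with an open subset of the hyperk\"ahler manifold $Z^\circ$. For a tangent vector $v$, Theorem \ref{t:strata}(2) gives
$$|dy_\eps(v)|=\operatorname{dist}\big(d\tilde y_\eps(v),\ \mathfrak k\cdot\tilde y_\eps\big),\qquad y_\eps^*\omega_a=\tilde y_\eps^*\omega_a.$$
These formulas also hold for $\eps=0$, in the leaf containing $Z^\circ$. The function $(w,v)\mapsto\operatorname{dist}(v,\mathfrak k\cdot w)$ is upper semicontinuous on $W\times W$. Therefore, locally uniformly,
$$\limsup|dy_\eps(v)|\leq|v|,\qquad \omega_2\big(dy_\eps(v),dy_\eps(Jv)\big)\to|v|^2.$$
It follows that $|dy_\eps(v)|\to|v|$, and that
$$|dy_\eps(Jv)-J\,dy_\eps(v)|^2=|dy_\eps(Jv)|^2+|dy_\eps(v)|^2-2\,\omega_2\big(dy_\eps(v),dy_\eps(Jv)\big)\to0.$$
So $dy_\eps$ is asymptotically an isometry commuting with $J$.

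\textit{Step 4: conclusion.} Exhaust $\CC^{2k}\setminus B$ by an increasing sequence of relatively compact open sets $V_\nu$. Let $Z_\nu$ be the union of those sheets of $Y_{\eps_\nu}$ over $V_\nu$ which converge to $Z$. If $\eps_\nu\to0$ fast enough, then (a), (b) and (c) follow from (\ref{e:growth}) and Steps 2 and 3.

For (d), fix $\beta$ and $\tau>0$, and let $A=Y_0\cap q^{-1}(B)$, a set of real dimension $<4k$. Let $R$ and $\delta$ be given. By compactness, for large $m$ and small $\eps$, the parts of $Y_\eps$ and $Z'$ in $\{r\leq R\}$ which do not lie over $V_m$ are contained in $\{d_A\leq\delta\}$. By (\ref{e:growth}) and Lemma \ref{l:tame}, we can thus fix $m$ such that, for small $\eps$, the integral of $|\partial\beta\wedge\overline\omega^k|$ over the parts of $Y_\eps$ and $Z'$ not lying over $V_m$ is less than $\tau$.

Over $V_m$, the sheets converging to $Z'$ do so in the $C^1$ sense inside $\Yo$, with multiplicity one. Subtracting the two integrals in (\ref{e:stokes}), we obtain
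$$\limsup\Big|\int_{Z_\nu}\partial\beta\wedge\overline\omega^k\Big|\leq2\tau.\qedhere$$
\end{proof}

\subsection{The regularized current}

\begin{proposition}\label{p:reg}
There is a smooth family $S(t)$, $\frac12<t<2$, of sections of $\Lambda^{2k}E$ over $\Yo$ such that:
\begin{enumerate}
\item $\partial_tS+\Box S=0$;
\item $S(t)$ is positive, and $\tr S(1)>0$ everywhere;
\item $\dv S(t)=0$;
\item for every conical neighborhood $\UU$ of $Z\setminus\{o\}$,
$$|S(1,x)|\leq C(1+r(x))^{C}\,e^{-c\,d(x,\,\UU\cap\Yo)^2}.$$
\end{enumerate}
\end{proposition}

\begin{proof}
For $z\in Z_\nu$, put $\xi_z:=\xi_{T_zZ_\nu}$, and define
$$S_\nu(t,x):=\int_{Z_\nu}\PP_t(x,z)\,\xi_z\ d\!\vol(z).$$
Since $d(x,z)\geq|r(x)-r(z)|$, Propositions \ref{p:kernel} and \ref{p:move}(a) give
\begin{equation}\label{e:Sbound}
|S_\nu(t,x)|\leq C\int_{Z_\nu}H_t(x,z)\,d\!\vol(z)\leq C(1+r(x))^{2\kappa+4k}\,e^{-c\,d(x,Z_\nu)^2}.
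\end{equation}
The $S_\nu$ solve the heat equation and are locally uniformly bounded. By interior parabolic regularity, a subsequence converges smoothly on compact sets to a solution $S$. This gives (1), and (4) follows from (\ref{e:Sbound}) and Proposition \ref{p:move}(b).

By Proposition \ref{p:move}(c), $\xi_z$ differs from a positive multivector of trace $1$ by an error tending uniformly to $0$. Since $\PP_t$ preserves positivity, (\ref{e:Sbound}) shows that $S$ is positive. By (\ref{e:gauss}),
$$\int_{\Yo}\gamma_1\,\tr S_\nu(1)\,dV=\int_{Z_\nu}\gamma_2\,\tr\xi_z\ d\!\vol(z).$$
The right-hand side has positive lower limit by Proposition \ref{p:move}(a). Dominated convergence shows that $\tr S(1)$ is not identically zero. As $\tr S$ is a nonnegative solution of the scalar heat equation on a connected manifold, the strong maximum principle gives $\tr S(1)>0$. This proves (2).

Let $\alpha$ be a smooth compactly supported $(2k-1,0)$-form. By Lemma \ref{l:commute} and Proposition \ref{p:kernel}, the form $P_t\alpha$ is admissible. Using (\ref{e:xi}), we get
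$$\int_{\Yo}\langle S_\nu(t),\partial\alpha\rangle\,dV=\int_{Z_\nu}\langle\xi_z,P_t\partial\alpha\rangle\,d\!\vol(z)=\frac1{c_k}\int_{Z_\nu}\partial(P_t\alpha)\wedge\overline\omega^k.$$
This tends to $0$ by Proposition \ref{p:move}(d), and (3) follows from (\ref{e:div}).
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Proof of Theorem B}\label{ss:proofB}

Write $\dim Z_i=2k_i$. Suppose that $k_1+k_2>n$ and $Z_1\cap Z_2=\{o\}$. Then $k_1,k_2>0$, and so neither $Z_i$ equals $Y$. Let $S_1(t)$ and $S_2(t)$ be given by Proposition \ref{p:reg}, and write $S_i=S_i(1)$.

\begin{lemma}\label{l:decay}
We have $|S_1|\,|S_2|\leq Ce^{-cr^2}$.
\end{lemma}

\begin{proof}
Let $\UU_1,\UU_2$ be the cones over disjoint compact neighborhoods of $Z_1\cap\{r=1\}$ and $Z_2\cap\{r=1\}$ in $\{r=1\}$. We claim that
$$d(z_1,z_2)\geq c\max(r(z_1),r(z_2))\qquad\text{for }z_i\in\UU_i\cap\Yo.$$
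Otherwise, after dilating, there are paths from $\UU_1$ to $\UU_2$ which meet $\{r=1\}$ and whose lengths tend to $0$. Along a subsequence, their images in $X$ shrink to a point. As $f$ is finite and the paths are connected, a further subsequence shrinks to a point of $Y$. This point lies in $\UU_1\cap\UU_2\cap\{r=1\}$, which is empty. This proves the claim.

By the triangle inequality, each $x\in\Yo$ is at distance at least $c\,r(x)$ from one of the two sets $\UU_i\cap\Yo$. We conclude by Proposition \ref{p:reg}(4).
\end{proof}

By Proposition \ref{p:reg}(2), $b_0(S_1,S_2)>0$. Let $l$ be the largest integer for which the nonnegative function $b_l(S_1,S_2)$ is not identically zero on $\Yo$. Since $k_2+l\leq n$, we have
$$m:=k_1-l\ \geq\ k_1+k_2-n\ >\ 0.$$
We define a section of $\Lambda^{2m}E$ by
$$Q:=\frac1{(2l)!}\,(\mathrm{id}\otimes\tr)\,\Phi^{2l}(S_1'S_2'').$$
Then $\tr Q=b_l(S_1,S_2)$, and $|Q|\leq Ce^{-cr^2}$ by Lemma \ref{l:decay}. The maximality of $l$ will replace a transversality assumption, by an argument in the spirit of Hamilton's strong maximum principle \cite{Ha}.

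\begin{lemma}\label{l:closed}
We have $\dv Q=0$.
\end{lemma}

\begin{proof}
We first show that, for every tangent vector $v$,
\begin{equation}\label{e:null}
\Phi^{2l+1}\big(S_1'\,(\nabla_vS_2)''\big)=0.
\end{equation}
Fix $x\in\Yo$. Use normal coordinates $y$ centered at $x$, and trivialize $E$ by parallel transport along rays. The function
$$\psi(t,y):=b_{l+1}\big(S_1(x),\,S_2(t,y)\big)$$
is nonnegative by Lemma \ref{l:linear}, and it vanishes at $(1,0)$ by the choice of $l$. Its first derivatives therefore vanish at $(1,0)$, and its Hessian in $y$ is positive semidefinite there. By the heat equation for $S_2(t)$, the trace of this Hessian is $\partial_t\psi(1,0)=0$. So the Hessian is zero, and $\psi(1,y)=o(|y|^2)$. Lemma \ref{l:linear} now gives
$$\big|\Phi^{2l+1}\big(S_1(x)'\,S_2(y)''\big)\big|=o(|y|),$$
which proves (\ref{e:null}).

Let $\iota_a'$ and $\iota_a''$ be the contractions in the two copies of $E$. Checking on generators, one finds $[\iota_a',\Phi]=0$ and $[\iota_a'',\Phi]=\iota_a'$. Hence
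\begin{equation}\label{e:comm}
(2l+1)\,\Phi^{2l}\iota_a'=\iota_a''\,\Phi^{2l+1}-\Phi^{2l+1}\iota_a''.
\end{equation}
The operator $\Phi$ is parallel, so
$$\sum_a\iota_a'\nabla_{e_a}\Phi^{2l}(S_1'S_2'')=\Phi^{2l}\big((\dv S_1)'\,S_2''\big)+\sum_a\Phi^{2l}\iota_a'\big(S_1'\,(\nabla_{e_a}S_2)''\big).$$
The first term vanishes since $\dv S_1=0$. By (\ref{e:comm}) and (\ref{e:null}), the second equals
$$-\frac1{2l+1}\,\Phi^{2l+1}\big(S_1'\,(\dv S_2)''\big)=0.$$
It remains to apply $\mathrm{id}\otimes\tr$, which is parallel and commutes with the $\iota_a'$.
\end{proof}

Since $m>0$, (\ref{e:theta}) gives $\omega^m=\partial\beta$, where $\beta=\theta\wedge\omega^{m-1}$ and $|\beta|\leq Cr$. Apply (\ref{e:div}) and Lemma \ref{l:closed} to the form $\chi\beta$, with $\chi=\chi_j\eta_R$. We get
$$m!\int\chi\,b_l(S_1,S_2)\,dV=-\int\langle Q,\partial\chi\wedge\beta\rangle\,dV\leq C\int r\,e^{-cr^2}\,|\nabla\chi|\,dV.$$
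Let $j\to\infty$ and then $R\to\infty$. The right-hand side tends to $0$, by (\ref{e:cutoff}) and H\"older's inequality. Thus the nonnegative continuous function $b_l(S_1,S_2)$ has integral zero. This contradicts the choice of $l$, and Theorem B is proved. \qed

\subsection{Proof of Theorem A}

The closed set $Z_1\cap Z_2$ is a finite union of leaves, so $T$ is the closure of a leaf. Choose a point $y$ of this leaf lying on no other component of $Z_1\cap Z_2$. By Lemma \ref{l:local}, the germ $(Y,y)$ is that of $\CC^{e}\times Y'$, with $e=\dim T$, and $Z_1\cap Z_2$ corresponds to $\CC^e\times\{o\}$.

The germ of $Z_i$ contains that of $\CC^e\times Z_i'$ for some leaf closure $Z_i'\subset Y'$ of dimension $\dim Z_i-e$. The cones $Z_1'$ and $Z_2'$ meet only at $o$. By Theorem B, which is vacuous if $Y'$ is a point,
$$(\dim Z_1-e)+(\dim Z_2-e)\leq\dim Y'=\dim Y-e.$$
This is the required inequality. \qed

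\subsection{Proof of Corollary C}

(1) Suppose that $Z$ has two distinct analytic branches at $y$. In the model of Lemma \ref{l:local}, they are of the form $\CC^{2l}\times Z_1'$ and $\CC^{2l}\times Z_2'$, with $Z_1',Z_2'$ leaf closures of codimension $c$ in $Y'$. By Theorem A, their intersection has codimension at most $c$ in $Z$. The variety $Z$ is unibranch at no point of this intersection.

(2) An automorphism of $Y$ over $X$ which fixes a point of a leaf restricts to a deck transformation of that leaf with a fixed point, and hence fixes the whole leaf. So the components of its fixed locus are leaf closures. For the given reflections, choose such components $Z_1,\dots,Z_k$ of codimension $2$. They all contain $o$.

By Theorem A and induction, $Z_1\cap\dots\cap Z_k$ has codimension at most $2k$. It therefore contains a smooth point $y$. The form $\omega$ extends to a symplectic form on the smooth locus of $Y$, because the complement of the open leaf has codimension at least $2$. The $i$-th reflection preserves this form and has finite order, so its fixed subspace in $T_yY$ is $T_yZ_i$, of codimension $2$.

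(3) Here $X$ is the quotient of $Y$ by a finite group of automorphisms preserving $\omega$. The quotient map is \'etale in codimension one, and hence \'etale over the open leaf of $X$ by purity of the branch locus. So $Y$ is a leaf cover of $X$. Take $y$ as in (2), and let $\Gamma$ be its stabilizer in this finite group. The germ of $X$ at the image of $y$ is the germ of $T_yY/\Gamma$ at $0$, and a symplectic desingularization of $X$ restricts to one of this germ. \qed

\end{document}
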